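\documentclass[final,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\W}{\mathbf{W}}
\newcommand{\Wt}{\widetilde{\mathbf{W}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\pf}{\noindent{\it Proof:}\ }
\newcommand{\eop}{\qquad$\Box$\medskip}

\begin{document}

\title{A FETI-DP preconditioner with a uniformly bounded condition number for incompressible Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
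\maketitle

\begin{abstract}
A new preconditioner is proposed for the FETI-DP system derived by Tu and Li for mixed finite element approximations of incompressible Stokes equations. Its condition number is bounded independently of the mesh size, the subdomain size, and the number of subdomains, with no logarithmic factor. Only a local inf-sup constant enters the bound. The result holds in two and three dimensions, for continuous and discontinuous pressures, and for any primal constraints that remove the null space of the subassembled Laplacian. Applying the preconditioner takes one coarse solve and a number of operations proportional to the number of subdomain boundary nodes. The bounds of Tu and Li for the lumped and the Dirichlet preconditioners are also improved, and the exact order of the condition number for the latter is found on partitions into squares.
\end{abstract}

\section{Introduction}

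The dual-primal finite element tearing and interconnecting (FETI-DP) methods of Farhat {\em et al.}~\cite{FLLPR} grew out of the FETI methods of Farhat and Roux~\cite{FR}. A few primal variables are kept continuous across the subdomain interface. The other continuity conditions are imposed by Lagrange multipliers, which are computed by a preconditioned conjugate gradient iteration. For second order elliptic problems, suitable primal variables, and the Dirichlet preconditioner, the condition number is at most $C(1+\log(H/h))^2$, where $H$ and $h$ are the subdomain and mesh sizes; see \cite{MT,KWD}. Brenner~\cite{Br} showed that this bound is sharp in two dimensions.

For incompressible Stokes equations with discontinuous pressures, a bound of the same form is due to Li~\cite{Li}, and the cheaper lumped preconditioner was analyzed by Kim, Lee, and Park~\cite{KLP}. Li and Tu~\cite{LT} admitted continuous pressures by iterating on the interface pressures together with the multipliers. Tu and Li~\cite{TL13} then expressed all these algorithms through one positive semi-definite operator $G$. For their Dirichlet preconditioner $M_D^{-1}$ they proved
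\begin{equation}\label{eq:old}
\kappa(M_D^{-1}G)\le C\,\beta^{-2}\,(1+\log(H/h))^2 ,
\end{equation}
where $\beta$ is the inf-sup constant on the whole domain. Their proof is for two dimensions and requires primal constraints on the normal flux. In~\cite{TL15} they dropped the flux constraints and treated three dimensions, with a bound of the same order; see also \cite{WZSP} for isogeometric discretizations. The constant $\beta$ is small on elongated domains. Sogn and Takacs~\cite{ST} obtained a bound in terms of subdomain inf-sup constants, in two dimensions and for pressures that are discontinuous between subdomains. All of these bounds grow with $H/h$.

For elliptic problems, the growth can be removed by enlarging the primal space as $H/h$ increases, cf.~\cite{KCW,BMN}, or by a penalty term that couples the subdomain problems, cf.~\cite{LP}. In both cases the system to be solved is changed.

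This paper has two aims. The first is to remove both factors in \eqref{eq:old} while leaving $G$ unchanged. We construct a multilevel preconditioner $M^{-1}$ and prove in Theorem~\ref{thm:main} that
\begin{equation}\label{eq:new}
\kappa(M^{-1}G)\le C\,\beta_H^{-2}.
\end{equation}
Here $\beta_H$ measures the stability of the element at the subdomain scale. It always satisfies $\beta_H\ge c\beta$. If the element is stable on patches of neighboring subdomains, then $\beta_H\ge c$ whatever the shape of the domain. The theorem needs no flux constraints and no nested meshes, and it covers vertex constraints alone in three dimensions. The preconditioner involves no subdomain solves, but it has a coarse problem of its own, with $d+1$ unknowns per subdomain in dimension $d$. If face averages are primal, this coarse problem can be left out and the bound is still free of logarithms (Theorem~\ref{thm:block}).

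The second aim is to determine what is true of $M_D^{-1}$ itself. Under the hypotheses of \cite{TL13}, Theorem~\ref{thm:dirichlet} gives
\begin{equation}\label{eq:newD}
\kappa(M_D^{-1}G)\le C\left(\beta_H^{-2}+\delta\beta^{-2}\right)(1+\log(H/h))^2 ,
\end{equation}
where $\delta\le Ch/H$ for all the variants tested there. Theorem~\ref{thm:sharp} shows that \eqref{eq:newD} is of the exact order on partitions into squares when $\beta_H\ge c$. A change of preconditioner is therefore necessary for \eqref{eq:new}.

The main step is an explicit formula, exact up to constants, for the least energy of a function with prescribed jumps. It measures, at every dyadic scale, the local distance from the given jumps to the jumps of subdomain-wise constants. Several known ideas are used. Describing trace norms by local approximation is classical, cf.~Jonsson and Wallin~\cite{JW}. The levels are summed as in the theory of multilevel preconditioners~\cite{BPX}, which have been applied to primal interface systems in, e.g., \cite{TCK}. Quotient norms of jumps at junctions also arise for boundary elements on multiscreens, for which a two-level preconditioner is given in~\cite{ACH}. The pressure seminorm behind $\beta_H$ is of macroelement type~\cite{St}. Coarse pressure Laplacians were used on slender domains by Dobrowolski and by Sande {\em et al.}; see \cite{SKKM} and its references. The logarithmic lower bound follows the pattern of \cite{BS,Br}. As in \cite{TL13}, the viscosity is constant and the mesh is quasi-uniform. We do not estimate the size of the constants and report no numerical experiments.

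Sections~\ref{sec:fem}--\ref{sec:G} describe the discretization, the decomposition, and the reduced system. The formula for the jumps is proved in Section~\ref{sec:tech}, and the multilevel preconditioner is analyzed in Section~\ref{sec:multi}. Section~\ref{sec:block} treats block diagonal preconditioners, and Section~\ref{sec:sharp} contains the lower bounds.

\section{Finite element discretization}\label{sec:fem}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded, connected Lipschitz polygon or polyhedron. The Stokes problem
\[
-\Delta\bu+\nabla p=\mathbf f,\quad \nabla\cdot\bu=0\quad\mbox{in }\Omega,\qquad \bu=\mathbf 0\quad\mbox{on }\partial\Omega,
\]
is associated with the forms
\[
a(\bu,\bv)=\int_\Omega\nabla\bu:\nabla\bv,\qquad b(\bv,q)=-\int_\Omega q\,\nabla\cdot\bv .
\]
We write $\|\cdot\|_S$ for the norm of $L^2(S)$ and omit $S$ when $S=\Omega$. The Euclidean inner product and norm are $\ip{\cdot}{\cdot}$ and $|\cdot|$, and $|S|$ is the volume or the surface measure of a set $S$. Distances and diameters in $\mathbb R^d$ are measured in the maximum norm, and $D(x,t)=x+(-t,t)^d$.

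The mesh is conforming, shape-regular, and quasi-uniform. It consists of affine images of a reference simplex or cube, and $h$ is the largest element diameter. The word ``face'' means ``edge'' when $d=2$. The velocity space is $\W=W^d$, where $W\subset H_0^1(\Omega)$ is a Lagrange space of fixed degree. The pressure space $Q$ is a continuous or discontinuous Lagrange space of fixed degree. It is defined on the same mesh, or on a shape-regular mesh of macroelements with a bounded number of elements each. Both elements of \cite{TL13} and the Taylor--Hood elements are of this kind. Finite element functions are identified with their vectors of nodal values.

The discrete problem is to find $(\bu,p)\in\W\times Q$ with
\begin{equation}\label{eq:discrete}
a(\bu,\bv)+b(\bv,p)=\int_\Omega\mathbf f\cdot\bv,\quad b(\bu,q)=0,\qquad\forall(\bv,q)\in\W\times Q .
\end{equation}
With $|\bv|_1^2=a(\bv,\bv)$, set
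\begin{equation}\label{eq:beta}
\|q\|_*=\sup_{\mathbf 0\ne\bv\in\W}\frac{b(\bv,q)}{|\bv|_1},\qquad
\beta=\min\Big\{\|q\|_*:\ q\in Q,\ \int_\Omega q=0,\ \|q\|=1\Big\}.
\end{equation}
We assume $\beta>0$. Note that $\|1\|_*=0$ and $\beta\le\sqrt d$.

\section{A non-overlapping domain decomposition}\label{sec:dd}

Divide $\Omega$ into $N\ge2$ subdomains $\Omega_i$ of diameter at most $H$, each the interior of a union of pressure elements. For $i<j$, let $\Gamma_{ij}$ be the union of the mesh faces shared by $\Omega_i$ and $\Omega_j$. Put $\Gamma=\bigcup\Gamma_{ij}$ and $\Sigma=\Gamma\cup\partial\Omega$. Let $V_i$ be the scalar velocity finite element space on $\Omega_i$, without boundary conditions, and let $V=\prod_iV_i$. The subspace of functions that are constant on each subdomain is $V_0$. The forms $a$ and $b$ and the seminorm $|\cdot|_1$ are extended to $V$ and $V^d$ by summing over the subdomains.

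\begin{assumption}\label{ass}
There are constants $c_0,C_0>0$ such that, for all $i$ and $0<t\le H$:
\begin{itemize}
\item[(i)] $|\Omega_i\cap D(x,t)|\ge c_0t^d$ for $x\in\overline\Omega_i$;
\item[(ii)] $c_0t^{d-1}\le|S\cap D(x,t)|\le C_0t^{d-1}$ for $x\in S$, where $S=\partial\Omega_i$ or $S=\partial\Omega$;
\item[(iii)] $\displaystyle\int_{\partial\Omega_i}\int_{\partial\Omega_i}\frac{|v(x)-v(x')|^2}{|x-x'|_\infty^d}\le C_0\|\nabla v\|_{\Omega_i}^2$ for $v\in V_i$.
\end{itemize}
\end{assumption}

These conditions hold in the customary setting, where the subdomains are uniformly Lipschitz unions of a bounded number of shape-regular coarse elements. Condition (iii) is then the trace theorem. From now on, $c$ and $C$ are positive constants that depend only on $c_0$, $C_0$, the reference elements, and the regularity constants of the meshes. They do not depend on $h$, $H$, $N$, $\Omega$, $\beta$, or the primal constraints.

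By (i) and (ii), $|\Omega_i|$ is comparable to $H^d$ and $|\partial\Omega_i|$ to $H^{d-1}$. A cube $D(x,8H)$ meets a bounded number of subdomains, and hence
\begin{equation}\label{eq:area}
|\Sigma\cap D(x,t)|\le Ct^{d-1},\qquad x\in\mathbb R^d,\quad 0<t\le 8H .
\end{equation}
The strips $U(\tau)=\{x:\operatorname{dist}(x,\Sigma)\le3\tau\}$ satisfy
\begin{equation}\label{eq:strip}
|U(\tau)\cap D(x,2t)|\le C\tau t^{d-1},\qquad x\in\mathbb R^d,\quad 0<\tau\le t\le H .
\end{equation}
Indeed, $|\Sigma\cap D(x',4\tau)|\ge c_0\tau^{d-1}$ for $x'\in U(\tau)$. By Fubini's theorem, the integral of the left side over $x'\in U(\tau)\cap D(x,2t)$ is at most $(8\tau)^d|\Sigma\cap D(x,6t)|$, and \eqref{eq:area} applies.

For $v\in V$, on a face in $\Gamma_{ij}$, let $\jp v=v^{(i)}-v^{(j)}$ and $\{v\}=(v^{(i)}+v^{(j)})/2$, and let $\bn$ be the outward normal of $\Omega_i$. On a face in $\partial\Omega$, $\jp v$ is the trace of $v$. We use the norm
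\[
\|v\|_{1,H}^2=|v|_1^2+H^{-1}\sum_i\|v^{(i)}\|_{\partial\Omega_i}^2 .
\]
Vector fields are treated by components.

The partially assembled space $\Wt=\W_I\oplus\W_\Delta\oplus\W_\Pi$ is the sum of the interior, dual, and primal velocity spaces, and $B_\Delta$ is the matrix of the continuity constraints on the dual variables; see \cite{TL13,TW}. For the main theorem we need only the following properties. We have $\W\subset\Wt\subset V^d$, the functions in $\Wt$ vanish on $\partial\Omega$, and $|\cdot|_1$ is a norm on $\Wt$. Moreover, $B_\Delta$ maps $\Wt$ onto the multiplier space $\Lambda$, with kernel $\W$. Thus every $g_\lambda\in\Lambda$ determines a jump
\[
\bg=\jp\bw,\qquad\mbox{where }\bw\in\Wt,\quad B_\Delta\bw=g_\lambda ,
\]
and $\bg=\mathbf 0$ on $\partial\Omega$. Integration by parts gives, for $\bv\in\Wt$ and $s\in V_0$,
\begin{equation}\label{eq:parts}
b(\bv,s)=b_0(\bv,s)-\int_\Gamma\{s\}\jp\bv\cdot\bn,\qquad b_0(\bv,s):=-\int_\Gamma\jp s\{\bv\}\cdot\bn .
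\end{equation}
The form $b_0$ is defined by the same expression for all $\bv\in V^d$.

The pressure degrees of freedom are split into two sets, so that $Q=Q_I\oplus Q_\Gamma$ and $q=(q_I,q_\Gamma)$. For continuous pressures, $q_\Gamma$ contains the values shared by several subdomains. For discontinuous pressures, it is any subset of the values, possibly empty. Let $\cP_i$ be the set of pressure degrees of freedom of $\Omega_i$. Each degree of freedom belongs to a bounded number of these sets, and by scaling
\begin{equation}\label{eq:mass}
c\|q\|_{\Omega_i}^2\le h^d\sum_{z\in\cP_i}q(z)^2\le C\|q\|_{\Omega_i}^2 .
\end{equation}

\section{The reduced system}\label{sec:G}

Let $K$ be the matrix of $a$ on $\Wt$, and write $b(\bv,q)=\ip{B_I\bv}{q_I}+\ip{B_\Gamma\bv}{q_\Gamma}$. Problem \eqref{eq:discrete} is equivalent to
\[
\begin{bmatrix}\widetilde A&B_C^T\\ B_C&0\end{bmatrix}
\begin{bmatrix}(\bu,p_I)\\ (p_\Gamma,\lambda)\end{bmatrix}
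=\begin{bmatrix}f\\0\end{bmatrix},\qquad
\widetilde A=\begin{bmatrix}K&B_I^T\\B_I&0\end{bmatrix},\quad
B_C=\begin{bmatrix}B_\Gamma&0\\B_\Delta&0\end{bmatrix},
\]
where $f=(\mathbf f,0)$. Eliminating $(\bu,p_I)$ gives the system of \cite{TL13} for $x=(p_\Gamma,\lambda)$ in $X=Q_\Gamma\oplus\Lambda$:
\begin{equation}\label{eq:G}
Gx=B_C\widetilde A^{-1}f,\qquad G=B_C\widetilde A^{-1}B_C^T .
\end{equation}
The matrix $\widetilde A$ may be singular. The systems with $\widetilde A$ that occur here are nevertheless solvable, and they determine the velocity uniquely. Since $B_C$ ignores $p_I$, we write $B_C\bw=(B_\Gamma\bw,B_\Delta\bw)$.

Let $\Wt_0=\{\bw\in\Wt:B_I\bw=0\}$. The range of $G$ is denoted by $R_G$ and its pseudoinverse by $G^+$. For a symmetric positive definite $M^{-1}$, we denote the extreme nonzero eigenvalues of $M^{-1}G$ by $\lambda_{\min}$ and $\lambda_{\max}$. Their ratio $\kappa$ governs the conjugate gradient iteration for \eqref{eq:G}, cf.~\cite[Section 5]{TL13}. The next lemma is a standard fact about Schur complements; see \cite{Park} for a systematic account.

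\begin{lemma}\label{lem:var}
We have $R_G=B_C\Wt_0$ and, for $y\in R_G$,
\[
\ip{G^+y}{y}=\min\{|\bw|_1^2:\ \bw\in\Wt_0,\ B_C\bw=y\}.
\]
The numbers $\lambda_{\min}$ and $\lambda_{\max}$ are the minimum and the maximum of the quotient $\ip{M^{-1}y}{y}/\ip{G^+y}{y}$ over $0\ne y\in R_G$.
\end{lemma}

\pf Let $T$ be the restriction of $B_C$ to $\Wt_0$, and $T^*$ its adjoint for the inner product $a$. The velocity part of $\widetilde A^{-1}B_C^Tx$ is $T^*x$, so $G=TT^*$ and $R_G$ is the range of $T$. If $y=Gx$, then $T^*x$ is the solution of $T\bw=y$ of least norm, and $|T^*x|_1^2=\ip{Gx}{x}=\ip{G^+y}{y}$. Finally, $M^{-1}G$ has the same nonzero eigenvalues as $G^{1/2}M^{-1}G^{1/2}$. Substitute $y=G^{1/2}z$, $z\in R_G$, in the Rayleigh quotient of this matrix. \eop

For $y=(g_p,g_\lambda)\in X$ and $\bv\in\Wt$ with $B_\Delta\bv=g_\lambda$, define the residual
\begin{equation}\label{eq:rho}
\rho(q)=\ip{g_p}{q_\Gamma}-b(\bv,q),\qquad q\in Q .
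\end{equation}
It vanishes identically if and only if $\bv\in\Wt_0$ and $B_C\bv=y$.

\begin{lemma}\label{lem:correct}
If $|\rho(q)|\le\mu\|q\|_*$ for all $q\in Q$, then $y\in R_G$ and $\ip{G^+y}{y}\le(|\bv|_1+\mu)^2$. If $y$ is known to be in $R_G$, it suffices to verify the hypothesis for $q$ with zero mean.
\end{lemma}

\pf Define $Sq\in\W$ by $a(Sq,\bu)=b(\bu,q)$ for all $\bu\in\W$. Then $|Sq|_1=\|q\|_*$, so $Sq\mapsto\rho(q)$ is a well defined functional of norm at most $\mu$. Its Riesz representative $\bu\in\W$ satisfies $|\bu|_1\le\mu$ and $b(\bu,q)=\rho(q)$ for all $q$. Hence $\bv+\bu\in\Wt_0$ and $B_C(\bv+\bu)=y$, and Lemma~\ref{lem:var} applies. If $y=B_C\bw$ with $\bw\in\Wt_0$, then $\bw-\bv\in\W$ and $\rho(1)=b(\bw-\bv,1)=0$. \eop

\section{Some technical tools}\label{sec:tech}

\subsection{Averaging operators and a local inf-sup constant}

Define $E:V\to W$ by averaging the subdomain values at each node in $\Omega$ and by the value zero at the nodes on $\partial\Omega$. Define $\Theta:V_0\to Q$ by letting $(\Theta s)(z)$ be the mean of the values $s^{(i)}$ with $z\in\cP_i$. For discontinuous pressures, $\Theta s=s$. The following estimates are well known, cf.~\cite{KP}.

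\begin{lemma}\label{lem:avg}
For $w\in V$ and $s\in V_0$,
\[
\|w-Ew\|_{1,H}^2\le Ch^{-1}\|\jp w\|_\Sigma^2,\qquad\|s-\Theta s\|^2\le Ch\|\jp s\|_\Gamma^2 .
\]
\end{lemma}

\pf Since $\Omega$ is Lipschitz, any two elements containing a node $z$ are joined by a chain of elements in which consecutive members share a face containing $z$. If $z\in\partial\Omega$, one of these elements has a boundary face containing $z$. Therefore $|(w-Ew)^{(i)}(z)|$ is at most the sum of the values $|\jp w(z)|$ over the faces in $\Sigma$ that contain $z$. The same holds for $s-\Theta s$ with the faces in $\Gamma$. Both estimates follow by scaling, using $h\le H$. \eop

For $q\in Q$, let $\bar q\in V_0$ consist of the subdomain means $\bar q_i$, and put
\[
|q|_H^2=\|q-\bar q\|^2+H\|\jp{\bar q}\|_\Gamma^2 .
\]
We define $\beta_H$ as the largest number in $(0,1]$ such that
\begin{equation}\label{eq:betaH}
\beta_H|q|_H\le\|q\|_*,\qquad\forall q\in Q .
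\end{equation}
The next lemma shows that this number exists and that it is a local quantity.

\begin{lemma}\label{lem:betaH}
Let $\{\omega_k\}$ be a family of unions of subdomains. Suppose that any two subdomains sharing a face lie in a common $\omega_k$, and that no subdomain lies in more than $n_0$ of the $\omega_k$. Suppose also that, for some $\beta_{\rm loc}>0$, all $k$, and all $q\in Q$,
\[
\sup_{\mathbf 0\ne\bu\in\W,\ \operatorname{supp}\bu\subset\overline\omega_k}\frac{b(\bu,q)}{|\bu|_1}\ge\beta_{\rm loc}\min_{\alpha\in\mathbb R}\|q-\alpha\|_{\omega_k}.
\]
Then $\beta_H\ge c\beta_{\rm loc}/\sqrt{n_0}$. In particular, $\beta_H\ge c\beta$.
\end{lemma}

\pf Let $\sigma_k=\|q-\alpha_k\|_{\omega_k}$ be the minimum on the right. Choose $\bu_k$ supported in $\overline\omega_k$ with $|\bu_k|_1=\sigma_k$ and $b(\bu_k,q)\ge\beta_{\rm loc}\sigma_k^2$. Testing with $\sum\bu_k$ gives $\|q\|_*^2\ge\beta_{\rm loc}^2n_0^{-1}\sum\sigma_k^2$. On the other hand,
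\[
\sigma_k^2=\sum_{\Omega_i\subset\omega_k}\left(\|q-\bar q\|_{\Omega_i}^2+|\Omega_i|(\bar q_i-\alpha_k)^2\right),
\]
and $H|\partial\Omega_i|\le C|\Omega_i|$. Thus $C\sigma_k^2$ bounds the sum of all terms of $|q|_H^2$ that involve only subdomains in $\omega_k$, and $|q|_H^2\le C\sum\sigma_k^2$. The first claim follows, since $\beta_{\rm loc}\le\sqrt d$. For the second, take the single set $\omega_1=\Omega$. \eop

In the customary setting one may take for the $\omega_k$ the unions of two neighboring subdomains. Then $n_0\le C$, and $\beta_{\rm loc}$ is unrelated to the global shape of $\Omega$.

\subsection{A multilevel seminorm for the jumps}

Let $L=\lfloor\log_2(H/h)\rfloor$ and $t_\ell=2^{-\ell}H$, so that $h\le t_L<2h$. For $0\le\ell\le L$ and $\nu\in t_\ell\mathbb Z^d$, let $\Sigma_{\ell,\nu}$ be the union of the mesh faces in $\Sigma$ whose barycenters lie in $\nu+[-3t_\ell,3t_\ell)^d$. On each level, every face belongs to exactly $6^d$ of these sets. For $g\in L^2(\Sigma)$ define
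\begin{equation}\label{eq:N}
\cN(g)=\sum_{\ell=1}^L\frac1{t_\ell}\sum_{\nu\in t_\ell\mathbb Z^d}\ \min_{\xi\in V_0}\|g-\jp\xi\|_{\Sigma_{\ell,\nu}}^2 .
\end{equation}
This is a quadratic form in $g$. Each minimization involves only the bounded number of subdomains that touch $\Sigma_{\ell,\nu}$.

\begin{lemma}\label{lem:trace}
For $w\in V$, let $\widehat w\in V_0$ consist of the means of $w^{(i)}$ over $\partial\Omega_i$. Then
\[
\cN(\jp w)+\|w-\widehat w\|_{1,H}^2\le C|w|_1^2 .
\]
\end{lemma}

\pf Let $F_i(x,x')=|w^{(i)}(x)-w^{(i)}(x')|^2$. If $S\subset\partial\Omega_i$ and $\alpha$ is the mean of $w^{(i)}$ over $S$, then
\begin{equation}\label{eq:mean}
\|w^{(i)}-\alpha\|_S^2\le|S|^{-1}\int_S\int_SF_i .
\end{equation}
Taking $S=\partial\Omega_i$ and using Assumption~\ref{ass}(iii) bounds the second term.

Now fix $\ell$ and $\nu$, and put $S_i=\partial\Omega_i\cap D(\nu,5t_\ell)$. If $\Sigma_{\ell,\nu}$ contains a face of $\partial\Omega_i$, then this face lies in $S_i$, and $|S_i|\ge c_0t_\ell^{d-1}$. For these $i$, let $\xi^{(i)}$ be the mean of $w^{(i)}$ over $S_i$. By \eqref{eq:mean},
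\[
t_\ell^{-1}\|\jp{w-\xi}\|_{\Sigma_{\ell,\nu}}^2\le Ct_\ell^{-d}\sum_i\int_{S_i}\int_{S_i}F_i .
\]
Two points $x,x'$ lie in $D(\nu,5t_\ell)$ for at most $10^d$ values of $\nu$, and only if $|x-x'|_\infty<10t_\ell$. The sum of $t_\ell^{-d}$ over such $\ell$ is at most $C|x-x'|_\infty^{-d}$. Summing over $\nu$ and $\ell$ and using Assumption~\ref{ass}(iii) completes the proof. \eop

The converse rests on the fact that a piecewise constant function with small jumps is locally close to one constant, however many subdomains meet.

\begin{lemma}\label{lem:rigid}
Let $s\in V_0$, $\nu\in\mathbb R^d$, and $0<t\le H$. There is $\alpha\in\mathbb R$ such that
\[
|s^{(i)}-\alpha|^2\le Ct^{1-d}\|\jp s\|_{\Sigma\cap D(\nu,2t)}^2\qquad\mbox{whenever }\overline\Omega_i\cap D(\nu,t)\ne\emptyset .
\]
Moreover, $\alpha=0$ if $D(\nu,t)$ meets $\partial\Omega$, and $\alpha=s^{(i)}$ if $D(\nu,t)\subset\Omega_i$.
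\end{lemma}

\pf Let $D=D(\nu,2t)$ and $\varepsilon=t^{(1-d)/2}\|\jp s\|_{\Sigma\cap D}$. Extend $s$ by zero outside $\Omega$, and let $s_D$ be its mean over $D$. The total variation of $s$ in $D$ is $\int_{\Sigma\cap D}|\jp s|$. By the Poincar\'e inequality for functions of bounded variation on a cube \cite[Section 3.4]{AFP} and by \eqref{eq:area},
\[
\int_D|s-s_D|\le Ct\int_{\Sigma\cap D}|\jp s|\le Ct^d\varepsilon .
\]
If $\overline\Omega_i$ meets $D(\nu,3t/2)$, then $|\Omega_i\cap D|\ge ct^d$, and therefore
\begin{equation}\label{eq:close}
|s^{(i)}-s_D|\le C\varepsilon .
\end{equation}
Suppose that $D(\nu,t)$ does not meet $\partial\Omega$. Take $\alpha=s^{(j)}$ for any $j$ such that $\overline\Omega_j$ meets $D(\nu,t)$; if there is no such $j$, there is nothing to prove. Suppose next that $D(\nu,t)$ meets $\partial\Omega$. Then $|\partial\Omega\cap D(\nu,3t/2)|\ge ct^{d-1}$, so $|\jp s|\le C\varepsilon$ on some face that meets this set. On that face $\jp s=s^{(j)}$, for an index $j$ to which \eqref{eq:close} applies. Hence $|s_D|\le C\varepsilon$, and we take $\alpha=0$. \eop

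\begin{lemma}\label{lem:lift}
Let $w\in V$, $g=\jp w$, and $\xi\in V_0$. There is $v\in V$ with $v-w\in W$ and
\[
\|v-\xi\|_{1,H}^2\le C\left(\cN(g)+H^{-1}\|g-\jp\xi\|_\Sigma^2\right).
\]
\end{lemma}

\pf For $\ell\ge1$, let $\xi_{\ell,\nu}\in V_0$ be a minimizer in the term $(\ell,\nu)$ of \eqref{eq:N}. For $\ell=0$, let $\xi_{0,\nu}=\xi$ for all $\nu$. Put
\[
e_{\ell,\nu}=\|g-\jp{\xi_{\ell,\nu}}\|_{\Sigma_{\ell,\nu}},\qquad\eta_\ell^2=t_\ell^{-1}\sum_\nu e_{\ell,\nu}^2,\qquad\eta^2=\sum_{\ell=0}^L\eta_\ell^2 .
\]
Then $\eta^2=\cN(g)+6^dH^{-1}\|g-\jp\xi\|_\Sigma^2$, and we must construct $v$ with $\|v-\xi\|_{1,H}\le C\eta$. Let $\chi_{\ell,\nu}$ be the tensor product hat functions of the lattice $t_\ell\mathbb Z^d$. They are nonnegative, vanish outside $D(\nu,t_\ell)$, and sum to one on each level. Define on $\Sigma$
\[
g_\ell=\sum_\nu\chi_{\ell,\nu}\jp{\xi_{\ell,\nu}},\qquad\mbox{so that }g_0=\jp\xi .
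\]

{\it Step 1: lifting of $g_\ell-g_{\ell-1}$.} Let $1\le\ell\le L$, $t=t_\ell$, and $\nu\in t\mathbb Z^d$. The product $\chi_{\ell,\nu}\chi_{\ell-1,\nu'}$ vanishes unless $\nu'$ belongs to
\[
P(\nu)=\{\nu'\in2t\mathbb Z^d:\ |\nu-\nu'|_\infty\le2t\}.
\]
Since $h\le t$, a face that meets $D(\nu,2t)$ has its barycenter in $D(\nu,3t)$. For $\nu'\in P(\nu)$ this cube lies in $D(\nu',5t)$. A face of $\Sigma$ that meets $D(\nu,2t)$ therefore belongs to both $\Sigma_{\ell,\nu}$ and $\Sigma_{\ell-1,\nu'}$, and
\[
\|\jp{\xi_{\ell,\nu}-\xi_{\ell-1,\nu'}}\|_{\Sigma\cap D(\nu,2t)}\le e_{\ell,\nu}+e_{\ell-1,\nu'} .
\]
Let $\alpha_{\ell,\nu,\nu'}$ be the constant given by Lemma~\ref{lem:rigid} for $s=\xi_{\ell,\nu}-\xi_{\ell-1,\nu'}$. With $I_h$ the nodal interpolation in each subdomain, define
\[
u_{\ell,\nu}=I_h\Big(\chi_{\ell,\nu}\sum_{\nu'\in P(\nu)}\chi_{\ell-1,\nu'}\left(\xi_{\ell,\nu}-\xi_{\ell-1,\nu'}-\alpha_{\ell,\nu,\nu'}\right)\Big),\qquad u_\ell=\sum_\nu u_{\ell,\nu}.
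\]
The terms $\chi_{\ell,\nu}\chi_{\ell-1,\nu'}\alpha_{\ell,\nu,\nu'}$ are continuous and vanish on $\partial\Omega$, so they have no jumps. Consequently
\begin{equation}\label{eq:telescope}
\jp{u_\ell}=g_\ell-g_{\ell-1}\quad\mbox{at the nodes of every face in }\Sigma .
\end{equation}

The function $u_{\ell,\nu}$ vanishes outside $D(\nu,2t)$, and it vanishes identically unless $D(\nu,t)$ meets $\Sigma$. Hence $u_\ell$ is supported in $U(t_\ell)$. Put
\[
\varepsilon_{\ell,\nu}^2=t^{1-d}\Big(e_{\ell,\nu}^2+\sum_{\nu'\in P(\nu)}e_{\ell-1,\nu'}^2\Big).
\]
By Lemma~\ref{lem:rigid}, on each element the function being interpolated is bounded by $C\varepsilon_{\ell,\nu}$ and has Lipschitz constant at most $C\varepsilon_{\ell,\nu}/t$. Nodal interpolation preserves such bounds up to a constant. Thus, with $\zeta_\ell^2=\eta_\ell^2+\eta_{\ell-1}^2$,
\begin{equation}\label{eq:pointwise}
|u_{\ell,\nu}|+t_\ell|\nabla u_{\ell,\nu}|\le C\varepsilon_{\ell,\nu}\quad\mbox{pointwise},\qquad t_\ell^{d-2}\sum_\nu\varepsilon_{\ell,\nu}^2\le C\zeta_\ell^2 .
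\end{equation}

{\it Step 2: summation over the levels.} Let $1\le k\le\ell\le L$. The cubes $D(\nu,2t_k)$ have bounded overlap, so \eqref{eq:pointwise} and \eqref{eq:strip} give
\[
\int_{U(t_\ell)\cap\Omega}|\nabla u_k|^2\le C\sum_\nu\frac{\varepsilon_{k,\nu}^2}{t_k^2}\,|U(t_\ell)\cap D(\nu,2t_k)|\le C\,\frac{t_\ell}{t_k}\,\zeta_k^2 .
\]
The case $k=\ell$ shows that $|u_\ell|_1\le C\zeta_\ell$. Since $u_\ell$ is supported in $U(t_\ell)$,
\[
|a(u_k,u_\ell)|\le C\,2^{-(\ell-k)/2}\zeta_k\zeta_\ell ,
\]
and hence $|\sum_\ell u_\ell|_1^2\le C\sum_\ell\zeta_\ell^2\le C\eta^2$. By \eqref{eq:pointwise} and \eqref{eq:area}, we also have $\sum_i\|u_\ell^{(i)}\|_{\partial\Omega_i}^2\le Ct_\ell\zeta_\ell^2$. Moreover, $\sum_\ell t_\ell^{1/2}\zeta_\ell\le CH^{1/2}\eta$ by the Cauchy--Schwarz inequality. Therefore $u=\xi+\sum_{\ell=1}^Lu_\ell$ satisfies
\begin{equation}\label{eq:ubound}
\|u-\xi\|_{1,H}\le C\eta .
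\end{equation}

{\it Step 3: the finest level.} Let $z$ be a node of a face in $\Sigma$. By \eqref{eq:telescope}, $\jp u(z)=g_L(z)$ on that face, and by convexity
\[
|\jp{w-u}(z)|^2\le\sum_\nu\chi_{L,\nu}(z)\,|(g-\jp{\xi_{L,\nu}})(z)|^2 .
\]
If $\chi_{L,\nu}(z)\ne0$, the face belongs to $\Sigma_{L,\nu}$. On each face, both $\jp{w-u}$ and $g-\jp{\xi_{L,\nu}}$ are finite element functions, whose $L^2$ norms are equivalent to scaled nodal sums. Hence
\[
\|\jp{w-u}\|_\Sigma^2\le C\sum_\nu e_{L,\nu}^2\le Ch\eta_L^2 .
\]
Take $v=w-E(w-u)$. Then $v-w\in W$ and $v-\xi=(u-\xi)+(I-E)(w-u)$. The bound follows from \eqref{eq:ubound} and Lemma~\ref{lem:avg}. \eop

\begin{remark}
Lemmas~\ref{lem:trace} and~\ref{lem:lift} show that, for all $w\in V$,
\[
c\min_{u\in W}|w-u|_1^2\le\cN(\jp w)+H^{-1}\min_{\xi\in V_0}\|\jp{w-\xi}\|_\Sigma^2\le C\min_{u\in W}|w-u|_1^2 .
\]
By Lemma~\ref{lem:var} without the pressure, the middle expression defines a FETI-DP preconditioner for the Poisson equation with condition number at most $C$.
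\end{remark}

\section{The multilevel preconditioner}\label{sec:multi}

Let $y=(g_p,g_\lambda)\in X$, and let $\bg$ be the jump determined by $g_\lambda$. Define the coarse functional
\[
m_y(s)=\ip{g_p}{(\Theta s)_\Gamma}+\int_\Gamma\{s\}\,\bg\cdot\bn,\qquad s\in V_0 .
\]
Let $Q_0$ consist of the functions in $V_0$ with zero mean over $\Omega$. Since $\Omega$ is connected, $\|\jp s\|_\Gamma$ is a norm on $Q_0$. Put
\begin{equation}\label{eq:C}
\cC(y)=\min_{\bxi\in V_0^d}\left(\frac1H\|\bg-\jp\bxi\|_\Sigma^2+\max_{0\ne s\in Q_0}\frac{\left(m_y(s)-b_0(\bxi,s)\right)^2}{H\|\jp s\|_\Gamma^2}\right).
\end{equation}
The multilevel preconditioner is the symmetric operator $M^{-1}$ on $X$ given by
\begin{equation}\label{eq:M}
\ip{M^{-1}y}{y}=h^{-d}|g_p|^2+\cN(\bg)+\cC(y).
\end{equation}
It is positive definite. Indeed, if \eqref{eq:M} vanishes, then $g_p=0$ and $\bg=\jp\bxi$ for some $\bxi\in V_0^d$. Then $\bxi$ differs from a function in $\Wt$ by a function in $\W$, so $\bxi\in\Wt$. As $|\bxi|_1=0$, it follows that $\bxi=\mathbf 0$ and $g_\lambda=0$.

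We describe how $M^{-1}$ is applied, given the nodal values of $\bg$. Let $K_0$, $D_0$, and $B_0$ be the matrices of $H^{-1}\|\jp\bxi\|_\Sigma^2$, $H\|\jp s\|_\Gamma^2$, and $b_0$ on $V_0^d$ and $Q_0$. Let $\gamma$ and $m$ be the vectors of the functionals $\bxi\mapsto H^{-1}\int_\Sigma\bg\cdot\jp\bxi$ and $m_y$. The maximum in \eqref{eq:C} equals $\max_s\left(2\ip{B_0\bxi-m}{s}-\ip{D_0s}{s}\right)$, and so
\[
\cC(y)=H^{-1}\|\bg\|_\Sigma^2-\begin{bmatrix}\gamma\\m\end{bmatrix}^T\begin{bmatrix}K_0&B_0^T\\B_0&-D_0\end{bmatrix}^{-1}\begin{bmatrix}\gamma\\m\end{bmatrix}.
\]
The coarse matrix is invertible because $K_0$ and $D_0$ are positive definite. It represents a stabilized cell-centered Stokes problem on the subdomains. Apart from the normalization of the pressure, it couples only neighbors.

For each component $g$ of $\bg$, solving the least squares problems in \eqref{eq:N} gives
\[
\cN(g)=\sum_{\ell=1}^Lt_\ell^{-1}\Big(6^d\|g\|_\Sigma^2-\sum_\nu\mu_{\ell,\nu}^TK_{\ell,\nu}^+\mu_{\ell,\nu}\Big).
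\]
Here $K_{\ell,\nu}$ is the matrix of $\|\jp\xi\|_{\Sigma_{\ell,\nu}}^2$, which has bounded size. The entries of $\mu_{\ell,\nu}$ are $\int_{\Sigma_{\ell,\nu}}g\jp{1_i}$, where $1_i$ is the indicator function of $\Omega_i$. Group the faces according to the dyadic cube of side $t_\ell$ that contains their barycenter. Each $\Sigma_{\ell,\nu}$ is a union of $6^d$ groups, and the integrals over a group are sums of those over its children. By Assumption~\ref{ass}(ii), level $\ell$ has at most $CN(H/t_\ell)^{d-1}$ nonempty groups. All the $\mu_{\ell,\nu}$ are thus obtained in one sweep from fine to coarse, and the transposed map in the reverse sweep. A product with $M^{-1}$ costs $O(N(H/h)^{d-1})$ operations and one coarse solve.

The following lemma relates the coarse problem to the residual \eqref{eq:rho}.

\begin{lemma}\label{lem:consistent}
Let $y\in X$, let $\bv\in\Wt$ satisfy $B_\Delta\bv=g_\lambda$, and let $\bxi\in V_0^d$. For all $s\in V_0$,
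\[
\left|m_y(s)-b_0(\bxi,s)-\rho(\Theta s)\right|\le C\|\bv-\bxi\|_{1,H}\,H^{1/2}\|\jp s\|_\Gamma .
\]
\end{lemma}

\pf By \eqref{eq:rho} and \eqref{eq:parts},
\[
m_y(s)-\rho(\Theta s)=b(\bv,\Theta s)+\int_\Gamma\{s\}\,\bg\cdot\bn=b(\bv,\Theta s-s)+b_0(\bv,s).
\]
The quantity to be bounded is therefore $b(\bv,\Theta s-s)+b_0(\bv-\bxi,s)$. For the first term, use Lemma~\ref{lem:avg}, $h\le H$, and $|\bv|_1=|\bv-\bxi|_1$. For the second, use the Cauchy--Schwarz inequality on $\Gamma$. \eop

\begin{lemma}\label{lem:upper}
For all $\bw\in\Wt_0$, $\ip{M^{-1}B_C\bw}{B_C\bw}\le C|\bw|_1^2$.
\end{lemma}

\pf Let $y=B_C\bw$. The residual of $\bv=\bw$ vanishes. Taking $q=(0,g_p)$ in \eqref{eq:rho} and using \eqref{eq:mass}, we get $|g_p|^2=b(\bw,q)\le Ch^{d/2}|\bw|_1|g_p|$. This bounds the first term of \eqref{eq:M}, and Lemma~\ref{lem:trace} bounds the second. For the third, choose $\bxi=\widehat\bw$ in \eqref{eq:C}. We have $\|\bg-\jp\bxi\|_\Sigma^2\le2H\|\bw-\bxi\|_{1,H}^2$. Together with Lemma~\ref{lem:consistent}, this gives $\cC(y)\le C\|\bw-\widehat\bw\|_{1,H}^2$, which is at most $C|\bw|_1^2$ by Lemma~\ref{lem:trace}. \eop

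\begin{lemma}\label{lem:lower}
For all $y\in R_G$, $\ip{G^+y}{y}\le C\beta_H^{-2}\ip{M^{-1}y}{y}$.
\end{lemma}

\pf Put $\mu^2=\ip{M^{-1}y}{y}$, and let $\bxi$ be the minimizer in \eqref{eq:C}. Choose $\bw\in\Wt$ with $B_\Delta\bw=g_\lambda$, and apply Lemma~\ref{lem:lift} to each component. We obtain $\bv\in\bw+\W\subset\Wt$ with
\[
B_\Delta\bv=g_\lambda,\qquad|\bv|_1\le\|\bv-\bxi\|_{1,H}\le C\mu .
\]
Let $q\in Q$ have zero mean, so that $\bar q\in Q_0$. By Lemma~\ref{lem:consistent} and \eqref{eq:C},
\[
|\rho(\Theta\bar q)|\le|m_y(\bar q)-b_0(\bxi,\bar q)|+C\mu H^{1/2}\|\jp{\bar q}\|_\Gamma\le C\mu|q|_H .
\]
By \eqref{eq:mass} and Lemma~\ref{lem:avg},
\[
|\rho(q-\Theta\bar q)|\le C\left(h^{-d/2}|g_p|+|\bv|_1\right)\left(\|q-\bar q\|+\|\bar q-\Theta\bar q\|\right)\le C\mu|q|_H .
\]
Adding these and using \eqref{eq:betaH}, we find $|\rho(q)|\le C\mu\beta_H^{-1}\|q\|_*$. The claim follows from Lemma~\ref{lem:correct}, since $\beta_H\le1$. \eop

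Lemmas~\ref{lem:var}, \ref{lem:upper}, and~\ref{lem:lower}, together with Lemma~\ref{lem:betaH}, give the main result.

\begin{theorem}\label{thm:main}
Let $d=2$ or $3$, let Assumption~\ref{ass} hold, and let $M^{-1}$ be defined by \eqref{eq:M}. For continuous or discontinuous pressures, for any choice of $Q_\Gamma$, and for any primal constraints such that $|\cdot|_1$ is a norm on $\Wt$,
\[
c\beta_H^2\le\lambda_{\min}(M^{-1}G)\le\lambda_{\max}(M^{-1}G)\le C .
\]
In particular, $\kappa(M^{-1}G)\le C\beta^{-2}$, and $\kappa(M^{-1}G)\le Cn_0\beta_{\rm loc}^{-2}$ for any family of patches as in Lemma~\ref{lem:betaH}.
\end{theorem}

\section{Block diagonal preconditioners}\label{sec:block}

The preconditioners of this section have the pressure block $h^{-d}I$ and no coarse problem of their own. Let $n_i$ be the number of entries of $q_\Gamma$ that belong to $\cP_i$, and put
\[
\delta=(h/H)^d\max_in_i .
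\]
We always have $\delta\le C$. If $q_\Gamma$ consists of the shared values of a continuous pressure, then $\delta\le Ch/H$. If it has one value from each subdomain, then $\delta=(h/H)^d$. If it is empty, then $\delta=0$.

\begin{lemma}\label{lem:block}
Let $y\in R_G$, and let $\bv\in\Wt$ satisfy $B_\Delta\bv=g_\lambda$. Suppose that, for some $\mu,\delta_1\ge0$,
\[
|b(\bv,\bar q)|\le\mu\left(|q|_H+\delta_1^{1/2}\|q\|\right),\qquad\forall q\in Q .
\]
Then
\[
\ip{G^+y}{y}\le C\left(\beta_H^{-2}+(\delta+\delta_1)\beta^{-2}\right)\left(h^{-d}|g_p|^2+|\bv|_1^2+\mu^2\right).
\]
\end{lemma}

\pf Applying \eqref{eq:mass} to $q-\bar q_i$ on each subdomain gives
\[
h^d|q_\Gamma|^2\le C\sum_i\left(\|q-\bar q\|_{\Omega_i}^2+h^dn_i\bar q_i^2\right)\le C\left(|q|_H^2+\delta\|q\|^2\right).
\]
Since $\rho(q)=\ip{g_p}{q_\Gamma}-b(\bv,q-\bar q)-b(\bv,\bar q)$, we obtain
\[
|\rho(q)|\le C\left(h^{-d/2}|g_p|+|\bv|_1+\mu\right)\left(|q|_H+(\delta+\delta_1)^{1/2}\|q\|\right).
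\]
If $q$ has zero mean, then $|q|_H\le\beta_H^{-1}\|q\|_*$ and $\|q\|\le\beta^{-1}\|q\|_*$. Now apply Lemma~\ref{lem:correct}. \eop

We first omit the coarse problem from \eqref{eq:M} and define
\[
\ip{M_0^{-1}y}{y}=h^{-d}|g_p|^2+\cN(\bg)+H^{-1}\|\bg\|_\Gamma^2 .
\]

\begin{theorem}\label{thm:block}
Suppose that $\int_{\Gamma_{ij}}\jp\bw=\mathbf 0$ and $\int_{\Gamma_{ij}}\jp\bw\cdot\bn=0$ for all $\bw\in\Wt$ and all $i<j$. Then
\[
\kappa(M_0^{-1}G)\le C\left(\beta_H^{-2}+\delta\beta^{-2}\right).
\]
\end{theorem}

\pf Let $y=B_C\bw$ with $\bw\in\Wt_0$. On $\Gamma_{ij}$ the jump $\bg$ has zero mean and $\jp{\widehat\bw}$ is constant. Hence $\|\bg\|_\Gamma^2\le\|\bg-\jp{\widehat\bw}\|_\Gamma^2\le CH|\bw|_1^2$ by Lemma~\ref{lem:trace}. The other two terms were bounded in Lemma~\ref{lem:upper}, so $\lambda_{\max}\le C$.

Given $y\in R_G$, Lemma~\ref{lem:lift} with $\bxi=\mathbf 0$ provides $\bv\in\Wt$ with $B_\Delta\bv=g_\lambda$ and $\|\bv\|_{1,H}^2\le C\ip{M_0^{-1}y}{y}$. By \eqref{eq:parts} and the second hypothesis,
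\[
|b(\bv,\bar q)|=|b_0(\bv,\bar q)|\le C\|\bv\|_{1,H}|q|_H .
\]
Lemma~\ref{lem:block} with $\delta_1=0$ gives the required bound on $\lambda_{\min}$. \eop

When $\Gamma_{ij}$ is flat, the second hypothesis follows from the first.

We turn to the preconditioners of \cite{TL13}. Let $B_{\Delta,D}$ be the constraint matrix scaled by the reciprocal of the number of subdomains sharing each node, so that $B_\Delta B_{\Delta,D}^T=I$ on $\Lambda$. Let $\bv_L,\bv_D\in\Wt$ have dual component $B_{\Delta,D}^Tg_\lambda$ and zero primal component. The interior component of $\bv_L$ is zero, and $\bv_D$ is discrete harmonic in each subdomain. The lumped and the Dirichlet preconditioners are given by
\[
\ip{M_L^{-1}y}{y}=h^{-d}|g_p|^2+|\bv_L|_1^2,\qquad\ip{M_D^{-1}y}{y}=h^{-d}|g_p|^2+|\bv_D|_1^2 .
\]
The Dirichlet preconditioner is analyzed in \cite{TL13} under the condition
\begin{equation}\label{eq:flux}
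\int_{\partial\Omega_i}\bw_\Delta^{(i)}\cdot\bn_i=0,\qquad\forall\bw_\Delta\in\W_\Delta,\quad i=1,\dots,N,
\end{equation}
where $\bn_i$ is the outward normal. In the customary two-dimensional setting, with the subdomain corners among the primal variables, it is shown in \cite[Sections 6 and 7]{TL13} that
\begin{equation}\label{eq:lmax}
\lambda_{\max}(M_L^{-1}G)\le C\frac Hh\Big(1+\log\frac Hh\Big),\qquad\lambda_{\max}(M_D^{-1}G)\le C\Big(1+\log\frac Hh\Big)^2 .
\end{equation}
The lower bound proved there is $\lambda_{\min}\ge c\beta^2$. It can be improved as follows.

\begin{theorem}\label{thm:dirichlet}
For $d=2$ or $3$,
\[
\lambda_{\min}(M_L^{-1}G)\ge c\left(\beta_H^{-2}+(\delta+h/H)\beta^{-2}\right)^{-1}.
\]
If \eqref{eq:flux} holds, then also
\[
\lambda_{\min}(M_D^{-1}G)\ge c\left(\beta_H^{-2}+\delta\beta^{-2}\right)^{-1}.
\]
Consequently, \eqref{eq:newD} holds whenever \eqref{eq:flux} and \eqref{eq:lmax} do.
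\end{theorem}

\pf The function $\bv_L$ is supported in $U(h)$. By \eqref{eq:strip}, this strip meets $\Omega_i$ in a set of volume at most $C(h/H)|\Omega_i|$. Hence $|b(\bv_L,\bar q)|\le C|\bv_L|_1(h/H)^{1/2}\|q\|$, and Lemma~\ref{lem:block} applies with $\mu=C|\bv_L|_1$ and $\delta_1=h/H$. Under \eqref{eq:flux}, we have $b(\bv_D,\bar q)=0$, and the lemma applies with $\mu=\delta_1=0$. \eop

\section{Sharpness for the Dirichlet preconditioner}\label{sec:sharp}

Let $d=2$. Let the subdomains be squares of the grid $H\mathbb Z^2$, and suppose that the origin lies in $\Omega$. The velocity is piecewise linear on a uniform triangulation of size $h$. The primal variables are the corner values and the edge averages of the normal component, or of both components, so that \eqref{eq:flux} holds. The vector $q_\Gamma$ is chosen in one of the three ways listed in Section~\ref{sec:block}. In each case $\min_in_i\ge c\max_in_i$. This includes the setting of \cite[Table 4]{TL13}, and $\Omega$ may also be a long channel.

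\begin{theorem}\label{thm:sharp}
In this setting, for $H/h$ larger than a fixed constant,
\[
c\beta_H^4\le\frac{\kappa(M_D^{-1}G)}{(1+\log(H/h))^2\,(1+\delta\beta^{-2})}\le C\beta_H^{-2}.
\]
\end{theorem}

\pf The upper bound follows from Theorem~\ref{thm:dirichlet} and \eqref{eq:lmax}. For the lower bound, let $\Omega_1=(0,H)^2$ and $\Omega_2=(0,H)\times(-H,0)$, and let $e$ be their common edge. Suppose that $\bv\in V^2$ vanishes outside $\Omega_1$, on the two edges of $\Omega_1$ away from the origin, and at the origin. Suppose also that it has zero mean on the other two edges. Then $\bv\in\Wt$, its primal component is zero, and
\[
|b(\bv,q)|=|b(\bv,q-\bar q)|\le C|\bv|_1\beta_H^{-1}\|q\|_* .
\]
By Lemma~\ref{lem:correct},
\begin{equation}\label{eq:test}
y=(0,B_\Delta\bv)\in R_G,\qquad\ip{G^+y}{y}\le C\beta_H^{-2}|\bv|_1^2 .
\end{equation}
For this $y$, the function $\bv_D$ equals $\bv/2$ on $\partial\Omega_1$. On the boundary of a neighboring subdomain it equals $-\bv/2$ on the edge shared with $\Omega_1$ and zero elsewhere.

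{\it The largest eigenvalue.} Put $\theta=\log(H/(2h))$ and $r=|x|_\infty$, and define
\[
\varphi=\Big(\min\Big\{\log\frac rh,\ \log\frac H{2r}\Big\}\Big)_+,\qquad\psi=\Big(\min\Big\{\frac rH-\frac12,\ 1-\frac rH\Big\}\Big)_+ .
\]
The function $\varphi$ vanishes for $r\le h$ and $|\nabla\varphi|\le1/r$, so $|I_h\varphi|_1^2\le C\theta$. Also $|I_h\psi|_1\le C$. On each edge of $\Omega_1$ through the origin, the integral of $I_h\psi$ is at least $cH$, while that of $I_h\varphi$ is at most $\int_0^{H/2}\log(H/(2r))\,dr=H/2$. By symmetry, there is one number $\alpha\in[0,C]$ such that $I_h(\varphi-\alpha\psi)$ has zero mean on both edges. Let $\bv=(I_h(\varphi-\alpha\psi),0)$ on $\Omega_1$ and zero elsewhere. Then $|\bv|_1^2\le C\theta$.

Apply Assumption~\ref{ass}(iii) to $\bv_D$ on $\Omega_2$, with $x=(r,0)$ and $x'=(0,-r')$. This gives
\[
|\bv_D|_1^2\ge c\int_0^H\!\!\int_0^H\frac{|\bv(r,0)|^2}{(r+r')^2}\,dr'\,dr\ge c\int_0^H\frac{|\bv(r,0)|^2}r\,dr\ge c\theta^3 ,
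\]
because $|\bv(r,0)|\ge\theta/4$ for $he^{\theta/4}+h\le r\le he^{3\theta/4}-h$. By \eqref{eq:test} and Lemma~\ref{lem:var},
\begin{equation}\label{eq:lmaxlow}
\lambda_{\max}\ge c\beta_H^2\theta^2 .
\end{equation}

{\it The smallest eigenvalue.} Let $z$ and $z'$ be adjacent nodes in the interior of $e$, with nodal basis functions $\phi_z$ and $\phi_{z'}$. Take $\bv=(\phi_z-\phi_{z'},0)$ on $\Omega_1$ and zero elsewhere, and take $y$ as in \eqref{eq:test}. The discrete harmonic extension has least energy, so $\ip{M_D^{-1}y}{y}\le C$. Any $\bw$ with $B_C\bw=y$ satisfies $\bw^{(1)}-\bw^{(2)}=\bv$ on $e$. By Assumption~\ref{ass}(iii),
\[
C|\bw|_1^2\ge\int_{[z,z']}\int_{[z,z']}\frac{|\bv(x)-\bv(x')|^2}{|x-x'|_\infty^2}=4 .
\]
Thus $\ip{G^+y}{y}\ge c$, and $\lambda_{\min}\le C$.

Suppose now that $\delta>0$. Let $q$ attain the minimum in \eqref{eq:beta}, so that $\|q-\bar q\|\le|q|_H\le\beta/\beta_H$. Let $\alpha$ be the arithmetic mean of the entries of $q_\Gamma$, let $\mathbf 1$ be the vector of ones, and put
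\[
g_p=h^2(q_\Gamma-\alpha\mathbf 1),\qquad y=(g_p,0),\qquad\sigma^2=h^2|q_\Gamma-\alpha\mathbf 1|^2 .
\]
The functional $q'\mapsto\ip{g_p}{q'_\Gamma}$ vanishes on constants. Since $\beta>0$, Lemma~\ref{lem:correct} with $\bv=\mathbf 0$ shows that $y\in R_G$. We have $\ip{M_D^{-1}y}{y}=\sigma^2$. The minimizer $\bw$ in Lemma~\ref{lem:var} lies in $\W$ and satisfies $|\bw|_1^2\le\sigma^2/\lambda_{\min}$. Therefore
\[
\sigma^2=\ip{g_p}{q_\Gamma}=b(\bw,q)\le\beta|\bw|_1\le\beta\sigma\lambda_{\min}^{-1/2},\qquad\mbox{that is,}\quad\sigma^2\le\beta^2/\lambda_{\min}.
\]
On the other hand, \eqref{eq:mass} and $\min_in_i\ge c\max_in_i$ give
\[
\delta\|\bar q-\alpha\|^2\le C\sum_ih^2n_i(\bar q_i-\alpha)^2\le C\left(\sigma^2+\|q-\bar q\|^2\right).
\]
Since $1\le\|q-\alpha\|^2=\|\bar q-\alpha\|^2+\|q-\bar q\|^2$ and $\delta\le C$, it follows that
\[
\delta\le C\left(\sigma^2+\|q-\bar q\|^2\right)\le C\beta^2\left(\lambda_{\min}^{-1}+\beta_H^{-2}\right).
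\]
Together with $\lambda_{\min}\le C$ and $\beta_H\le1$, this gives
\[
1+\delta\beta^{-2}\le C\beta_H^{-2}\lambda_{\min}^{-1},
\]
which also holds when $\delta=0$. Combining it with \eqref{eq:lmaxlow} proves the theorem. \eop

Suppose that the element is stable, uniformly in $h$, on rectangles made of two subdomains. Then $\beta_H\ge c$ by Lemma~\ref{lem:betaH}. For continuous pressures, $\kappa(M_D^{-1}G)$ is then of the exact order $(1+\log(H/h))^2\,(1+h/(H\beta^2))$, whereas $\kappa(M^{-1}G)\le C$ for the same operator $G$.

\end{document}
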